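\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cCc}{\bar{\mathcal C}_c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\DL}{\mathcal D_{\mathcal L}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[SDE\MakeLowercase{s} with singular coefficients: a short proof]{SDE\MakeLowercase{s} with singular coefficients: the martingale problem and the dynamics from a single estimate}
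\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Issoglio and Russo on SDEs with drift in a Besov space of index greater than $-1/2$ and arbitrary initial law. The first part solves the martingale problem and yields a chain rule, by means of one a priori estimate that comes from the heat equation. The second part inserts random signs into the same estimate to show that the solution is a Dirichlet process, and deduces the equivalence with the generalised SDE. As a complement, we show that the two additional hypotheses in that equivalence always hold.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the SDE
\begin{equation}\label{eq:SDE}
\di X_t=b(t,X_t)\,\di t+\di W_t,\qquad X_0\sim\mu,
\end{equation}
where $W$ is a Brownian motion in $\R^d$, the law $\mu$ is arbitrary, and $b$ is continuous in time with values in the Besov space $\cC^{(-\beta)+}$, $0<\beta<1/2$. Since $b(t,\cdot)$ is a distribution, the equation needs an interpretation. Issoglio and Russo \cite{IR} give two: a martingale problem (MP), and a generalised SDE whose drift is produced by a `local time' operator. They prove that the MP is well posed \cite[Theorem 4.5]{IR} and that its solution solves the generalised SDE and obeys a chain rule \cite[Theorem 6.5]{IR}. They also prove that a Dirichlet process solves the MP if and only if it is a `reinforced' solution of the SDE \cite[Corollary 6.13]{IR}. We give a short proof of all three statements under the same hypotheses, see Theorems \ref{thm:MP}, \ref{thm:cr} and \ref{thm:equiv}.

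Equations of this kind were studied first in dimension one, see \cite{FRW,RT}, and later in higher dimension, see \cite{FIR}. The proof in \cite{IR} rests on the PDE theory of \cite{IRpde}, a Zvonkin transformation, the Stroock--Varadhan uniqueness theorem, a disintegration of the initial law and the calculus of weak Dirichlet processes. The most direct earlier route to well-posedness that we know is that of \cite{DD,CC,CM,KP1}. There one solves the Kolmogorov equation for $b$ and for its mollifications, proves that the solutions converge, and uses them to bound the moments of the increments of the drift. To describe the dynamics, \cite{ZZ,HZ,KP2} rely on increment bounds of order $|t-s|^{1/2+\kappa}$, $\kappa>0$. These give the Dirichlet property and allow Young integration or stochastic sewing.

\vspace{5pt}
The proof below needs neither the Kolmogorov equation with mollified drift nor any H\"older bound on the drift process. It is built on the estimate
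\begin{equation}\label{eq:intro}
\E\sup_{t\le T}\Big|\int_0^t g(s,X_s)\,\di s\Big|^2\le K^2\sup_{t\le T}\|g(t)\|_{-\beta}^2
\end{equation}
and on three observations. First, for mollified drifts \eqref{eq:intro} follows from It\^o's formula and the \emph{heat} equation, because the term containing the drift can be absorbed in the left-hand side (Lemma \ref{lm:key}). Second, \eqref{eq:intro} alone gives tightness, and one passage to the limit in It\^o's formula then gives the SDE, the chain rule and the martingale property together (Proposition \ref{pr:exist}). Third, the right-hand side of \eqref{eq:intro} does not change when $g$ is multiplied by a time-dependent sign, and averaging over such signs shows that the drift has zero quadratic variation (Lemma \ref{lm:qv}). Apart from classical stochastic calculus and weak convergence, we use only the Besov inequalities \eqref{eq:bony}--\eqref{eq:moll} and the It\^o formula of Russo and Vallois. No result of \cite{IR,IRpde} is used.

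The third observation goes further. In Theorem \ref{thm:auto} we show that every solution of the generalised SDE is automatically reinforced and Dirichlet. To our knowledge this is new. It is not needed for the three theorems above.

Several ingredients are due to others. Absorbing a perturbation of the heat operator is a device of Stroock and Varadhan \cite{SV}, which Bass and Chen \cite{BC} applied to measure-valued drifts. Defining the drift through an estimate like \eqref{eq:intro}, and extending It\^o's formula by mollifying the test function, is done by Zhang and Zhao \cite{ZZ}. Our uniqueness proof is the usual duality argument, as in \cite{SV,DD,CC}. The use of random signs goes back to Orlicz's theorem on unconditional convergence, see \cite{KW}. The comparison of the chain rule with the It\^o formula in Theorem \ref{thm:equiv} follows \cite{IR}. Among closely related results, Kremp and Perkowski \cite{KP2} prove equivalence of the MP with a notion of weak solution that has increment bounds built into its definition. Bondi, Issoglio and Russo \cite{BIR} extend the local time operator to $C_T\cC^{(-\beta)+}$ and streamline part of \cite[Section 6]{IR}, taking well-posedness and the PDE theory as known.

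\vspace{5pt}
Section \ref{sc:prelim} fixes the notation and contains two analytic lemmas. Section \ref{sc:MP} solves the MP, and Section \ref{sc:SDE} proves its equivalence with the generalised SDE. Section \ref{sc:auto} removes the additional hypotheses. Appendix \ref{app} states the two results on forward integrals that we quote.

\section{Setting and preliminary results}\label{sc:prelim}

\subsection{Function spaces}
We write $\cC^\gamma=B^\gamma_{\infty,\infty}(\R^d)$, with norm $\|\cdot\|_\gamma$. This is the H\"older space when $\gamma>0$ is not an integer, and it contains $L^\infty$ when $\gamma<0$. The closure in $\cC^\gamma$ of its compactly supported elements is $\cCc^\gamma$. We put $C_T\cC^\gamma=C([0,T];\cC^\gamma)$ and $C_T\cC^{\gamma+}=\bigcup_{\alpha>\gamma}C_T\cC^\alpha$, and we define $\cC^{\gamma+}$ and the spaces with bars in the same way. Vector-valued objects are treated componentwise. Fix $\beta\in(0,1/2)$ and set
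\[
V=C_T\cC^{-\beta},\qquad V^+=C_T\cC^{(-\beta)+},\qquad B=C_T\cCc^{(-\beta)+},\qquad \cR=\bigcap_{\gamma>0}C_T\cC^\gamma .
\]
The space $B$ has the inductive topology. All we need to know about it is that the inclusions $C_T\cCc^{-\gamma}\subset B\subset V$ are continuous for $\gamma<\beta$.

Let $C_b^{1,2}$ be the space of $C^{1,2}$ functions on $[0,T]\times\R^d$ that are bounded with bounded derivatives. If $f\in C_b^{1,2}$, then $\nabla f$ is Lipschitz in $x$. It is also $\frac12$-H\"older in $t$, by the inequality $\|\nabla v\|_\infty^2\le C\|v\|_\infty\|\nabla^2v\|_\infty$ applied to $v=f(t)-f(s)$. In particular $\nabla f\in C_T\cC^{1/2}$.

\subsection{Some analytic tools}
Let $(P_t)$ be the semigroup generated by $\frac12\Delta$. Fix a probability density $\rho\in C_c^\infty(\R^d)$, and for any distribution $v$ write $v_n=n^d\rho(n\,\cdot)*v$. For functions of $(t,x)$ the convolution acts on $x$. We use the following standard inequalities, in which $\theta\ge0$ and $0<t\le T$:
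\begin{gather}
\|uv\|_{-\gamma}\le C\|u\|_\alpha\|v\|_{-\gamma}\qquad(0<\gamma<\alpha),\label{eq:bony}\\
\|P_tv\|_{\gamma+\theta}\le Ct^{-\theta/2}\|v\|_\gamma,\label{eq:heat}\\
\|v_n\|_\gamma\le\|v\|_\gamma,\qquad \|v_n\|_{\gamma+\theta}\le Cn^\theta\|v\|_\gamma,\qquad \|v_n-v\|_{\gamma-\theta}\le Cn^{-(\theta\wedge1)}\|v\|_\gamma.\label{eq:moll}
\end{gather}
For \eqref{eq:bony} see \cite[Theorems 2.82 and 2.85]{BCD}, and for \eqref{eq:heat} see \cite[Appendix A]{GIP}. The bounds \eqref{eq:moll} are Bernstein's inequalities \cite[Lemma 2.1]{BCD} applied to each dyadic block.

Thus if $g\in V^+$, then $g_n\in\cR$ and $g_n\to g$ in $V$. Products and mollification preserve compactness of supports. Hence $B$ is stable under multiplication by elements of $C_T\cC^\beta$, and for $g\in B$ we have $g_n\in C_T\cCc^{0+}$ and $g_n\to g$ in $B$.

\begin{assumption}\label{ass:b}
The drift $b$ belongs to $V^+$.
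\end{assumption}

This assumption holds throughout. Let $\DL^0$ be the space of continuous functions $f:[0,T]\times\R^d\to\R$ with $\nabla f\in C_T\cC^\beta$ and $f\in C^1([0,T];\mathcal S')$. It contains $C_b^{1,2}$. For $f\in\DL^0$ set
\[
\cH f=\partial_tf+\tfrac12\Delta f,\qquad \cL f=\cH f+b\cdot\nabla f,
\]
where the product is given by \eqref{eq:bony}. For $g\in V$ set
\[
Gg(t)=\int_0^{T-t}P_r\,g(t+r)\,\di r .
\]
By Duhamel's formula, $\cH Gg=-g$ and $Gg(T)=0$. If $g\in\cR$, then $Gg\in\cR\cap C_b^{1,2}$.

\begin{lemma}\label{lm:G}
The operator $G$ is bounded from $V$ to $C_T\cC^{3/2}$. Moreover $V$ has an equivalent norm $\|\cdot\|_*$ such that
\[
\|c\cdot\nabla Gg\|_*\le\tfrac12\|g\|_*\qquad\text{whenever }\|c\|_V\le\|b\|_V .
\]
\end{lemma}

\begin{proof}
Let $\|g\|_*=\sup_te^{\lambda t}\|g(t)\|_{-\beta}$ with $\lambda>0$, and let $\theta=(3+2\beta)/4$, so that $\theta<1$. By \eqref{eq:heat},
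\[
e^{\lambda t}\|Gg(t)\|_{3/2}\le C\|g\|_*\int_0^\infty e^{-\lambda r}r^{-\theta}\,\di r=C'\lambda^{\theta-1}\|g\|_* .
\]
Continuity in $t$ follows by dominated convergence. By \eqref{eq:bony} with $\alpha=1/2$ and $\gamma=\beta$, we get $\|c\cdot\nabla Gg\|_*\le C''\lambda^{\theta-1}\|b\|_V\|g\|_*$. It remains to take $\lambda$ large.
\end{proof}

\begin{lemma}\label{lm:moll}
Let $f\in\DL^0$ with $\cL f\in V^+$. Then $\cH f_n$, $\nabla f_n$ and $\partial_tf_n$ belong to $\cR$, and $f_n\to f$, $\nabla f_n\to\nabla f$ uniformly. For every $\gamma<\beta$ close enough to $\beta$,
\[
\cH f_n+b_n\cdot\nabla f_n\to\cL f\quad\text{and}\quad\cL f_n\to\cL f\qquad\text{in }C_T\cC^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Take $0<\gamma<\alpha<\beta$ with $b,\cL f\in C_T\cC^{(-\gamma)+}$. By \eqref{eq:bony}, $\cH f=\cL f-b\cdot\nabla f$ lies in the same space. Since $\cH f_n=(\cH f)_n$ and $\nabla f_n=(\nabla f)_n$, these functions are in $\cR$, and so is $\partial_tf_n=\cH f_n-\frac12\Delta f_n$. By \eqref{eq:moll}, $\cH f_n\to\cH f$ and $b_n\to b$ in $C_T\cC^{-\gamma}$, while $\nabla f_n\to\nabla f$ in $C_T\cC^\alpha$. The two stated limits now follow from \eqref{eq:bony}. Finally, $f_n\to f$ uniformly because $\nabla f$ is bounded.
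\end{proof}

\subsection{Probabilistic notation}
Processes are continuous, indexed by $[0,T]$, and extended as constants after $T$. They form the space $\mathscr C$, with the topology of uniform convergence in probability (u.c.p.). The augmented filtration of $X$ is $\cF^X$, and $\omega_\delta(Z)$ is the modulus of continuity of $Z$. For a bounded continuous function $g$ and a process $Z$ we put
\[
I^X_t(g)=\int_0^tg(s,X_s)\,\di s,\qquad \nn{Z}=\Big(\E\sup_{t\le T}|Z_t|^2\Big)^{1/2}.
\]
The covariation $[Y,Z]$ and the forward integral $\int_0^\cdot Y\cdot\di^-Z$ are the u.c.p.\ limits, as $\eps\to0$, of
\[
[Y,Z]^\eps_t=\frac1\eps\int_0^t(Y_{s+\eps}-Y_s)(Z_{s+\eps}-Z_s)\,\di s
\quad\text{and}\quad
\frac1\eps\int_0^tY_s\cdot(Z_{s+\eps}-Z_s)\,\di s .
\]
Suppose that $Y=M+Z$, where $M$ is an $\cF^X$-local martingale and $Z_0=0$. Then $Y$ is a \emph{Dirichlet} process if $[Z,Z]=0$. It is a \emph{weak Dirichlet} process if $[Z,N]=0$ for all continuous $\cF^X$-local martingales $N$. The first property implies the second, by the Cauchy--Schwarz inequality. The decomposition is unique, since a local martingale with zero bracket is constant.

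\section{The martingale problem for $X$}\label{sc:MP}

Here we construct a solution of the MP together with its dynamics, and then prove uniqueness. The domain used in \cite{IR} is
\[
\DL=\big\{f\in\DL^0\cap C_T\cC^{(1+\beta)+}:\ \cL f\in C_T\cCc^{0+},\ f(T)\in\cCc^{(1+\beta)+}\big\}.
\]

\begin{definition}
A process $X$ \emph{solves the MP with initial law $\mu$} if $X_0\sim\mu$ and $f(t,X_t)-f(0,X_0)-I^X_t(\cL f)$ is an $\cF^X$-local martingale for every $f\in\DL$.
\end{definition}

The mollified drift $b_n$ is bounded and Lipschitz in $x$. Let $X^n$ be the solution of
\begin{equation}\label{eq:Xn}
X^n_t=X_0+W_t+\int_0^tb_n(s,X^n_s)\,\di s,
\end{equation}
where $X_0\sim\mu$ is independent of $W$, and write $I^n=I^{X^n}$.

\begin{lemma}\label{lm:key}
There is a constant $K$ such that $\nn{I^n(g)}\le K\|g\|_V$ for all $n$ and all $g\in\cR$.
\end{lemma}

\begin{proof}
It\^o's formula for $u=Gg$ gives
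\[
I^n_t(g)=u(0,X_0)-u(t,X^n_t)+\int_0^t\nabla u(s,X^n_s)\cdot\di W_s+I^n_t(b_n\cdot\nabla Gg).
\]
By Doob's inequality and Lemma \ref{lm:G}, there is a constant $C$, independent of $n$, such that
\begin{equation}\label{eq:absorb}
\nn{I^n(g)}\le C\|g\|_*+\nn{I^n(b_n\cdot\nabla Gg)}.
\end{equation}
Fix $n$, and let $\Lambda$ be the supremum of $\nn{I^n(g)}$ over $g\in\cR$ with $\|g\|_*\le1$. The last term of \eqref{eq:absorb} is at most $T\|b_n\|_\infty\|\nabla Gg\|_\infty$, so $\Lambda<\infty$. Moreover $b_n\cdot\nabla Gg\in\cR$ and $\|b_n\|_V\le\|b\|_V$. Hence \eqref{eq:absorb} and Lemma \ref{lm:G} give $\Lambda\le C+\Lambda/2$, that is, $\Lambda\le2C$.
\end{proof}

We enlarge $K$ so that the bound also covers $\R^d$-valued $g$.

\begin{proposition}\label{pr:exist}
There is a process $X$ with $X_0\sim\mu$ and the following properties.
\begin{itemize}
\item[(i)] For $g\in V^+$ the limit $A(g)=\lim_nI^X(g_n)$ exists in the norm $\nn{\cdot}$, and $\nn{A(g)}\le K\|g\|_V$. If $g$ is also a bounded continuous function, then $A(g)=I^X(g)$.
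\item[(ii)] The process $W=X-X_0-A(b)$ is an $\cF^X$-Brownian motion.
\item[(iii)] For every $f\in\DL^0$ with $\cL f\in V^+$,
\begin{equation}\label{eq:cr}
f(t,X_t)=f(0,X_0)+\int_0^t\nabla f(s,X_s)\cdot\di W_s+A_t(\cL f).
\end{equation}
\end{itemize}
In particular, $X$ solves the MP.
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} Writing $b_n=b_m+(b_n-b_m)$ and using Lemma \ref{lm:key}, we get
\[
\E\,\omega_\delta\big(I^n(b_n)\big)\le\delta\|b_m\|_\infty+2K\|b_n-b_m\|_V .
\]
Let $n\to\infty$, then $\delta\to0$, then $m\to\infty$. This shows that the processes $I^n(b_n)$ are tight, and hence so are the pairs $(X^n,W)$. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to copies $(X^n,W^n)$ that converge uniformly, almost surely, to some $(X,W)$. The increments of $W^n$ are independent of the past of $(X^n,W^n)$. This property passes to the limit, so $W$ is a Brownian motion for the filtration of $(X,W)$.

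\emph{Step 2: items (i) and (ii).} For $h\in\cR$, dominated convergence gives $\nn{I^n(h)-I^X(h)}\to0$. So the bound of Lemma \ref{lm:key} holds for $I^X$. This proves (i), the last claim because $g_n\to g$ boundedly and pointwise in that case.

Now let $h^n\in\cR$ converge in $V$ to some $g\in V^+$. For every $m$,
\[
\nn{I^n(h^n)-A(g)}\le K\|h^n-g_m\|_V+\nn{I^n(g_m)-I^X(g_m)}+K\|g_m-g\|_V .
\]
Letting $n\to\infty$ and then $m\to\infty$, we obtain
\begin{equation}\label{eq:conv}
\nn{I^n(h^n)-A(g)}\to0 .
\end{equation}
With $h^n=b_n$, equation \eqref{eq:Xn} becomes $X=X_0+W+A(b)$ in the limit. Thus $W$ is $\cF^X$-adapted, and (ii) follows.

\emph{Step 3: item (iii).} By Lemma \ref{lm:moll}, $f_n$ is of class $C^{1,2}$. With $H^n_s=\nabla f_n(s,X^n_s)$, It\^o's formula reads
\[
f_n(t,X^n_t)=f_n(0,X^n_0)+\int_0^tH^n_s\cdot\di W^n_s+I^n_t(\cH f_n+b_n\cdot\nabla f_n).
\]
By Lemma \ref{lm:moll} and \eqref{eq:conv}, every term other than the stochastic integral converges in probability to its counterpart in \eqref{eq:cr}.

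For the stochastic integral, note that the $H^n$ are uniformly bounded and converge almost surely to $H_s=\nabla f(s,X_s)$. Fix a partition of $[0,t]$, and let $\underline s$ be its last point before $s$. The Riemann sums $\int_0^tH^n_{\underline s}\cdot\di W^n_s$ converge almost surely to $\int_0^tH_{\underline s}\cdot\di W_s$. Their mean square errors $\E\int_0^t|H^n_s-H^n_{\underline s}|^2\di s$ converge to $\E\int_0^t|H_s-H_{\underline s}|^2\di s$, which tends to zero with the mesh. Hence the stochastic integrals converge in probability, and \eqref{eq:cr} holds.

Finally, if $f\in\DL$ then $A(\cL f)=I^X(\cL f)$, so \eqref{eq:cr} shows that $X$ solves the MP.
\end{proof}

\begin{theorem}\label{thm:MP}
Under Assumption \ref{ass:b}, the MP has a solution for every initial law $\mu$, and the solution is unique in law. Every solution has properties (i)--(iii) of Proposition \ref{pr:exist}.
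\end{theorem}

\begin{proof}
\emph{Existence} is given by Proposition \ref{pr:exist}.

\emph{Uniqueness.} Let $g(s,x)=\eta(s)\varphi(x)$ with $\eta\in C([0,T])$ and $\varphi\in C_c^\infty(\R^d)$. By Lemma \ref{lm:G}, the map $h\mapsto g+b\cdot\nabla Gh$ is a contraction of $V$. If $h$ is its fixed point, then $f=-Gh\in C_T\cC^{3/2}$ satisfies $\cL f=g$ and $f(T)=0$, so $f\in\DL$. For any solution $X$, the local martingale associated with $f$ is bounded. Hence, for every bounded $\cF^X_r$-measurable $\xi$,
\begin{equation}\label{eq:dual}
\int_r^T\eta(s)\,\E[\xi\,\varphi(X_s)]\,\di s=-\E[\xi\,f(r,X_r)].
\end{equation}
Suppose that two solutions give the same law to $(X_{t_0},\dots,X_{t_k})$, where $0=t_0<\dots<t_k=r<T$. This is true for $k=0$. If $\xi$ is a bounded Borel function of this vector, the right-hand side of \eqref{eq:dual} is the same for both. Since $\eta$ is arbitrary and $s\mapsto\E[\xi\varphi(X_s)]$ is continuous, the two solutions give the same law to $(X_{t_0},\dots,X_{t_k},X_s)$ for every $s\in(r,T]$. By induction, they have the same law.

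\emph{Properties (i)--(iii).} The processes $A(g)$ and $W$, and the stochastic integral in \eqref{eq:cr}, are limits in probability of measurable functionals of $X$. So these properties depend only on the law of $X$.
\end{proof}

\section{The generalised SDE and its equivalence with the MP}\label{sc:SDE}

We now turn to the second interpretation of \eqref{eq:SDE}. As in \cite[Section 6]{IR}, the following is assumed from here on.

\begin{assumption}\label{ass:bc}
The drift $b$ belongs to $B$.
\end{assumption}

\begin{definition}\label{def:B}
A process $X$ has the \emph{local time property} if the map $I^X$ on $C_T\cCc^{0+}$ extends to a continuous linear map $A:B\to\mathscr C$. It is a \emph{$B$-solution} of \eqref{eq:SDE} if, in addition,
\[
X=X_0+W+A(b),
\]
where $W$ is an $\cF^X$-Brownian motion and $X$ is weak Dirichlet with martingale part $X_0+W$. A $B$-solution is \emph{reinforced} if, for all $f\in C_b^{1,2}$ with $\cH f\in C_T\cCc^{0+}$,
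\begin{equation}\label{eq:reinf}
\int_0^t\nabla f(s,X_s)\cdot\di^-A_s(b)=A_t(b\cdot\nabla f).
\end{equation}
\end{definition}

\begin{remark}
These are Definitions 6.1, 6.2 and 6.8 of \cite{IR}. We have made explicit that $X_0+W$ is the martingale part, which is how they are read in \cite[Remarks 6.6 and 6.10]{IR}. Theorem \ref{thm:auto} shows that it suffices to ask that $W$ be an $\cF^X$-Brownian motion. It also shows that the $d$ summands of the forward integral in \eqref{eq:reinf} exist separately.
\end{remark}

We shall use the following identity, obtained by the change of variable $s=r+k\eps$:
\begin{equation}\label{eq:shift}
[Z,Z]^\eps_T=\frac1\eps\int_0^\eps\sum_{k\ge0}\big|Z_{r+(k+1)\eps}-Z_{r+k\eps}\big|^2\,\di r .
\end{equation}

\begin{lemma}\label{lm:qv}
If $X$ solves the MP and $g\in V^+$, then $A(g)$ has zero quadratic variation.
\end{lemma}

\begin{proof}
First let $g\in\cR$. If $\phi:[0,T]\to[-1,1]$ is continuous, then $\|\phi g\|_V\le\|g\|_V$, so
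\[
\E\Big|\int_0^T\phi(s)g(s,X_s)\,\di s\Big|^2\le K^2\|g\|_V^2 .
\]
By dominated convergence this also holds for step functions $\phi$. Take $\phi=\sum_k\pm\mathbf 1_{J_k}$, where the $J_k$ are finitely many disjoint intervals, and average over all choices of signs. The cross terms cancel, leaving
\[
\sum_k\E\Big|\int_{J_k}g(s,X_s)\,\di s\Big|^2\le K^2\|g\|_V^2 .
\]
By \eqref{eq:shift}, $\E[A(g),A(g)]^\eps_T\le K^2\|g\|_V^2$. This bound extends to $g\in V^+$ by Proposition \ref{pr:exist}(i). Since $A(g_n)$ is Lipschitz in time, splitting $g=(g-g_n)+g_n$ gives
\[
\E[A(g),A(g)]^\eps_T\le2K^2\|g-g_n\|_V^2+2\eps T\|g_n\|_\infty^2 .
\]
Let $\eps\to0$ and then $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:cr}
Every solution $X$ of the MP is a $B$-solution and a Dirichlet process. For every $f\in\DL^0$ with $\cL f\in B$, the chain rule \eqref{eq:cr} holds and is the weak Dirichlet decomposition of $f(t,X_t)$, with orthogonal part $A(\cL f)$.
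\end{theorem}

\begin{proof}
By Theorem \ref{thm:MP}, $X$ has properties (i)--(iii) of Proposition \ref{pr:exist}. Since $B\subset V$ continuously, (i) gives the local time property. By Lemma \ref{lm:qv}, (ii) and (iii) are Dirichlet decompositions, hence also weak Dirichlet decompositions.
\end{proof}

\begin{theorem}\label{thm:equiv}
A process $X$ with $X_0\sim\mu$ solves the MP if and only if it is a Dirichlet process and a reinforced $B$-solution.
\end{theorem}

\begin{proof}
In either case $X$ is a Dirichlet process and a $B$-solution, by Theorem \ref{thm:cr}. By uniqueness of the decomposition, $A(b)$ has zero quadratic variation. Let $f\in C_b^{1,2}$ with $\cH f\in C_T\cCc^{0+}$, so that $\cL f\in B$. Theorem \ref{thm:ito} gives
\[
f(t,X_t)=f(0,X_0)+\int_0^t\nabla f(s,X_s)\cdot\di W_s+A_t(\cH f)+\int_0^t\nabla f(s,X_s)\cdot\di^-A_s(b).
\]
For such $f$, therefore, \eqref{eq:reinf} is equivalent to \eqref{eq:cr}. If $X$ solves the MP, then \eqref{eq:cr} holds, so $X$ is reinforced.

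Conversely, let $X$ be reinforced and let $f\in\DL$. Then $\cH f=\cL f-b\cdot\nabla f\in B$, so $\cH f_n\in C_T\cCc^{0+}$. Also $f_n\in C_b^{1,2}$, by Lemma \ref{lm:moll} and because $f$ is bounded. Hence \eqref{eq:cr} holds for $f_n$. By the same lemma, $f_n\to f$ and $\nabla f_n\to\nabla f$ uniformly, and $\cL f_n\to\cL f$ in $C_T\cCc^{-\gamma}$ for some $\gamma<\beta$. By the local time property, $A(\cL f_n)\to A(\cL f)=I^X(\cL f)$ u.c.p. So \eqref{eq:cr} holds for $f$, and $X$ solves the MP.
\end{proof}

This completes the proof of the three results of \cite{IR}.

\section{Removing the additional hypotheses}\label{sc:auto}

In this last section we show that the local time property already forces the regularity assumed in Theorem \ref{thm:equiv}. The argument of Lemma \ref{lm:qv} is now run in probability, since no moments are available. We write $\|Z\|_{p\text{-var}}$ for the $p$-variation norm of $Z$ on $[0,T]$.

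\begin{lemma}\label{lm:pvar}
Let $X$ have the local time property and let $g\in B$. Then there is $p\in(1,2)$ such that $\|A(g_{2^j})-A(g)\|_{p\text{-var}}\to0$ almost surely as $j\to\infty$.
\end{lemma}

\begin{proof}
Choose $\gamma,\delta>0$ with $g\in C_T\cCc^{-\gamma}$ and $\gamma+2\delta<\beta$, and let $U=C_T\cCc^{-\gamma-2\delta}$. Put $c^0=g_1$ and $c^j=g_{2^j}-g_{2^{j-1}}$ for $j\ge1$. By \eqref{eq:moll},
\[
\|c^j\|_U\le C2^{-2\delta j},\qquad\|c^j\|_\infty\le C2^j .
\]
For $k\ge1$, let $D_kZ$ be the vector of increments of $Z$ over the $2^k$ dyadic subintervals of $[0,T]$. Let $(\xi_i)$ list the entries of all the vectors $2^{\delta j}k^{-2}D_kA(c^j)$, for $j\ge0$ and $k\ge1$.

\emph{Step 1: $\sum_i\xi_i^2<\infty$ almost surely.} Any finite sum $\sum\pm\xi_i$ has the form
\[
\int_0^T\sum_j2^{\delta j}\phi_j(s)c^j(s,X_s)\,\di s,
\]
with finitely many step functions $\phi_j$ bounded by $2$. Approximating the $\phi_j$ by continuous functions, we see that the sum is an almost sure limit of variables $A_T(h)$, with $h$ in a fixed ball of $U$. Since $A$ is continuous on $U$, the supremum $\eta(R)$ of $\PP(|\sum\pm\xi_i|>R)$ over all such sums tends to zero as $R\to\infty$.

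For real numbers $a_i$ and independent uniform signs, the Paley--Zygmund inequality shows that $(\sum\pm a_i)^2\ge\frac12\sum a_i^2$ with probability at least $1/12$. By Fubini's theorem, $\PP(\sum_{i\le m}\xi_i^2>2R^2)\le12\,\eta(R)$ for every $m$. This proves the claim.

\emph{Step 2: interpolation.} By Step 1 and the bound on $\|c^j\|_\infty$, there are almost surely finite random variables $\Gamma,\Gamma'$ such that, for all $j$ and $k$,
\[
\|D_kA(c^j)\|_{\ell^2}\le\min\big(\Gamma k^22^{-\delta j},\,C2^{j-k/2}\big)\le\Gamma'k^22^{-\delta j/2-\delta k/8}.
\]
The second inequality bounds the minimum by the geometric mean with weights $1-\delta/4$ and $\delta/4$. Choose $p<2$ with $1/p-1/2<\delta/8$. On $\R^{2^k}$ we have $\|\cdot\|_{\ell^p}\le2^{k(1/p-1/2)}\|\cdot\|_{\ell^2}$, so $\sum_{j,k}\|D_kA(c^j)\|_{\ell^p}<\infty$.

Up to its endpoints, any interval is the union of the maximal dyadic intervals it contains, and there are at most two of these in each generation $k\ge1$. So Minkowski's inequality gives $\|Z\|_{p\text{-var}}\le2\sum_k\|D_kZ\|_{\ell^p}$ for continuous $Z$. Thus $\sum_jA(c^j)$ converges almost surely in $p$-variation. Its partial sums are $A(g_{2^j})$, which converge u.c.p.\ to $A(g)$.
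\end{proof}

\begin{theorem}\label{thm:auto}
Suppose that $X$ has the local time property and that $X-X_0-A(b)$ is an $\cF^X$-Brownian motion. Then $X$ is a Dirichlet process and a reinforced $B$-solution. In particular, a process with $X_0\sim\mu$ solves the MP if and only if it is a $B$-solution.
\end{theorem}

\begin{proof}
Let $g$ be a component of $b$ and let $Z=A(g)$. By Lemma \ref{lm:pvar}, $Z$ has finite $p$-variation for some $p<2$. By \eqref{eq:shift},
\[
[Z,Z]^\eps_T\le\omega_\eps(Z)^{2-p}\|Z\|_{p\text{-var}}^p\to0 .
\]
So $X$ is a Dirichlet process and a $B$-solution. Like Brownian motion, it has finite $q$-variation for every $q>2$.

Let $h=\partial_if$ with $f\in C_b^{1,2}$. Since $h$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, the process $h(s,X_s)$ also has finite $q$-variation for every $q>2$. By Theorem \ref{thm:young} and Lemma \ref{lm:pvar},
\[
\int_0^\cdot h(s,X_s)\,\di^-Z_s=\lim_jI^X(h\,g_{2^j})=A(hg).
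\]
The last equality holds because $h\,g_{2^j}\in C_T\cCc^{0+}$ and $h\,g_{2^j}\to hg$ in $B$. Taking for $g$ the $i$-th component of $b$ and summing over $i$, we obtain \eqref{eq:reinf}. The final claim follows from Theorem \ref{thm:equiv}.
\end{proof}

\appendix
\section{Two results from the literature}\label{app}

The first result is the It\^o formula for finite quadratic variation processes, combined with the fact that forward and It\^o integrals against $W$ agree for continuous adapted integrands. See \cite[Proposition 1.1 and Theorem 2.2]{RV} and \cite{RVbook}.

\begin{theorem}\label{thm:ito}
Let $X=X_0+W+Z$, where $W$ is an $\cF^X$-Brownian motion and the components of $Z$ have zero quadratic variation. Then, for $f\in C^{1,2}$, the forward integral below exists and
\[
f(t,X_t)=f(0,X_0)+\int_0^t\nabla f(s,X_s)\cdot\di W_s+\int_0^t\cH f(s,X_s)\,\di s+\int_0^t\nabla f(s,X_s)\cdot\di^-Z_s .
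\]
\end{theorem}

The second is Young's theorem \cite{Young}, which is used only in Section \ref{sc:auto}.

\begin{theorem}\label{thm:young}
Let $Y$ and $Z$ be continuous real paths of finite $q$-variation and finite $p$-variation respectively, with $1/p+1/q>1$. As the mesh tends to zero, the Riemann sums for $\int_0^tY\,\di Z$ converge, uniformly in $t$ and in the partition. Moreover
\[
\sup_{t\le T}\Big|\int_0^tY\,\di Z\Big|\le C\big(|Y_0|+\|Y\|_{q\text{-var}}\big)\|Z\|_{p\text{-var}} .
\]
\end{theorem}

This integral equals $\int_0^tY\,\di^-Z$. Indeed, as in \eqref{eq:shift}, the $\eps$-approximation of the forward integral is an average of Riemann sums of mesh at most $\eps$, up to boundary terms of order $\|Y\|_\infty\,\omega_\eps(Z)$.

\end{document}
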